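# The Weierstrass semigroup of the Ree curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Weierstrass semigroup at the $\mathbb F_q$-rational points of the Ree curve for every $q=3^{2s+1}\ge 27$, and we construct a function for each non-gap. This gives explicit bases of all Riemann–Roch spaces at such a point and of the space of holomorphic differentials. The semigroup is governed by the Jordan form of a tensor product of two Jordan blocks in characteristic 3, applied twice.

## 1. Introduction

Let $r\ge3$ be a power of 3, and put $R=3r$, $q=3r^2$, $k=\mathbb F_q$. The Ree curve $\mathcal R$ is the smooth projective model of
$$y^q-y=x^r(x^q-x),\qquad z^q-z=x^{2r}(x^q-x).$$
We use the following facts from [P]. The genus is $g=\frac32r(q-1)(q+r+1)$. The map $x$ has degree $q^2$, is unramified over the affine line, and has a single pole $P_\infty$. The group ${}^2G_2(q)$ permutes the $q^3+1$ rational points transitively, so they all have the same Weierstrass semigroup $H$. Put
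$$m=q^2+3qr+2q+3r+1,\qquad\text{so that}\qquad 2g-2=(R-2)m.$$

**Previous results.** The Hermitian, Suzuki and Ree curves are the three families of Deligne–Lusztig curves of positive genus. For the first two, the semigroup at a rational point is classical and has two and four generators respectively (see [HS] for the Suzuki curve). Bartoli, Montanucci and Zini [BMZ] treated the remaining points of the Suzuki curve.

For the Ree curve, even the case of rational points has remained open since Pedersen's work [P] of 1992, which gives fourteen independent functions in $\mathcal L(mP_\infty)$. Eid and Duursma [ED] showed that these functions embed $\mathcal R$ in $\mathbb P^{13}$, and they computed $H$ for $q=27$. Skabelund [S1] found the order sequence of this embedding and noted that its completeness was unknown for $q>27$. To my knowledge, $H$ has not been determined for any $q>27$.

**The result.** For integers $K,L\ge0$, let
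$$\lambda_0(K,L)\ge\lambda_1(K,L)\ge\cdots$$
be the Jordan block sizes of multiplication by $V-U$ on $k[U,V]/(U^K,V^L)$, followed by zeros. These are also the block sizes of the tensor product of unipotent Jordan blocks of sizes $K$ and $L$.

These numbers are explicitly known, although our proof does not need the formula. For $1\le K\le L$ and $0\le l\le K$, put
$$D_l=\prod_{u=0}^{l-1}\binom{K+L-2l+u}{L-l}\Big/\binom{L-l+u}{L-l}.$$
If $l<l'$ are consecutive among the indices with $3\nmid D_l$, then $\lambda_t(K,L)=K+L-l-l'$ for $l\le t<l'$ (Iima and Iwamatsu; see [GPX, §4]).

Every integer $n$ has a unique *normal form*
$$n=aq^2+bqr+cq+dr+em,\tag{1}$$
with integers $a,b,c,d,e$ satisfying
$$0\le e<r,\qquad 0\le d<R,\qquad 0\le3c-2d<R,\qquad 0\le2b-3c<2R.$$
Indeed, $e,d,c,b$ are successively determined modulo $r,R,r,R$. Put
$$i=3c-2d,\qquad j=2b-3c-R,\qquad \alpha=3a-b+R+2.$$
Then $i+j$ is odd. When $j\ge0$, put
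$$L=L(i,j)=\lambda_{\lfloor i/2\rfloor}\Big(\frac{R+i-j}2,\ \frac{R+(-1)^i}2\Big).$$

**Theorem.** *The integer $n$ belongs to $H$ if and only if one of the following holds:*

- **(0)** $3a\ge b$;
- **(I)** $j\ge0$, $\ 0\le\alpha\le d$, *and* $\lambda_\alpha(R+\alpha-d,\,L)\le3e+2$;
- **(II)** $j\ge0$, $\ d<\alpha\le R+1$, *and* $\lambda_d(R+1+d-\alpha,\,L)\le3e$.

*For each such $n$, Section 5 constructs $f_n\in k[x,y,z]$ with pole divisor $nP_\infty$.*

**Corollary.**

1. *The $f_n$ with $n\le N$ form a basis of $\mathcal L(NP_\infty)$. The $f_n\,dx$ with $n\le2g-2$ form a basis of the holomorphic differentials.*
2. *We have $\dim\mathcal L(mP_\infty)=14$, so the embedding in $\mathbb P^{13}$ is given by a complete linear series.*
3. *On Skabelund's maximal curve [S2], the cover $\rho^{q-R+1}=x^q-x$ of $\mathcal R$, the semigroup at the point over $P_\infty$ is $(q-R+1)H+q^3\mathbb Z_{\ge0}$.*

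In particular, part 1 gives generator matrices for all one-point codes at $P_\infty$. We do not treat the non-rational points.

**Example.** Let $q=27$. The integer $1866$ has $(a,b,c,d,e)=(1,13,3,1,0)$, so $(i,j,\alpha,L)=(7,8,1,1)$ and (I) holds. The construction gives $f_{1866}=w_1^2+w_3w_4$, in the notation of Section 3.

**Method.** Let $H'$ be the set defined by (0), (I) and (II). A symmetry argument reduces the theorem to $H'\subseteq H$. We then adjoin cube roots to Pedersen's functions. In the larger ring, the required cancellations of poles come from two syzygies of binary forms. A trace map returns the result to the curve without changing its order.

All congruences below are modulo 3. We will use
$$d\equiv i,\qquad \alpha\equiv j+2.\tag{2}$$

## 2. Jordan blocks and symmetry

Part (c) of the next lemma also follows from [GPX], and part (d) is Green's duality [G].

**Lemma 1.**

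**(a)** *We have $\lambda_t(K,L)\le l$ if and only if there is a form $P(U,V)$ of degree $t$, called a witness, with*
$$P(1,1)\ne0,\qquad (V-U)^lP\in(U^K,V^L).$$
*If $t\ge\min(K,L)$, then $\lambda_t=0$. Otherwise $\lambda_t\ge\max(K,L)-t$.*

**(b)** *If $3\mid l$, a witness can be chosen of the form $U^uV^{u'}P_0(U^3,V^3)$ with $0\le u,u'\le2$.*

**(c)** *Either $\lambda_t(K,L)\equiv0$ or $\lambda_t(K,L)\equiv K+L-1-2t$.*

**(d)** *If $0\le t<K\le R$ and $0\le L\le R$, then $\lambda_t(K,L)+\lambda_{K-1-t}(K,R-L)=R$.*

*Proof.* Put $\tau=V-U$.

(a) The graded $k[\tau]$-module $k[U,V]/(U^K,V^L)$ is a direct sum of cyclic modules. Reducing modulo $\tau$ shows that there is one generator $g_t$ in each degree $t<\min(K,L)$. A form $P$ of that degree has nonzero $g_t$-component exactly when $P(1,1)\neq0$. So the block size of $g_t$ is the least $l$ admitting a witness of degree $t$. Multiplying witnesses by $U$ shows that these sizes are non-increasing in $t$.

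For $t\ge\min(K,L)$, take $P=U^t$ or $V^t$. If $t<L\le K$ and $l+t<K$, a witness would be divisible by $V^L$, which is impossible. The case $K\le L$ is symmetric.

(b) Split a witness according to the exponent of $U$ modulo 3. Each part satisfies the ideal condition, since $\tau^l\in k[U^3,V^3]$. Some part is nonzero at $(1,1)$.

(c) The operator
$$V\partial_V^2+(1-L)\partial_V-U\partial_U^2-(1-K)\partial_U$$
preserves $(U^K,V^L)$. It sends $\tau^lP$ to $\tau^{l-1}P'$, where $P'$ is a form of degree $t$ with
$$P'(1,1)=l(l+1+2t-K-L)P(1,1).$$
For $l=\lambda_t>0$, minimality forces this value to vanish.

(d) On the free $k[\tau]$-module $k[U,V]/(U^K)$ of rank $K$, we have $V^LV^{R-L}=\tau^R$. Hence the Smith forms of $V^L$ and $V^{R-L}$ have complementary exponents. ∎

Apply the lemma to $L(i,j)$, with $h=(R+(-1)^i)/2$ and $t=\lfloor i/2\rfloor$. The index $t$ is smaller than both $h$ and $(R+i-j)/2$. Replacing $(i,j)$ by $(R-1-i,R-1-j)$ fixes $h$, replaces $t$ by $h-1-t$, and replaces $(R+i-j)/2$ by its complement to $R$. Therefore
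$$L(i,j)+L(R-1-i,R-1-j)=R,\qquad 1\le L\le R-1,\tag{3}$$
$$L\equiv0\quad\text{or}\quad L\equiv i+j+1.\tag{4}$$

**Lemma 2.** *For every integer $n$, exactly one of $n$ and $n^*=2g-1-n$ lies in $H'$.*

*Proof.* We have $2g-1=(2r+1)q^2+qr-r+(r-1)m$.

If $j<0$, the normal form of $n^*$ has coefficients
$$(2r-1-a,\ 2R-2-b,\ R-1-c,\ R-1-d,\ r-1-e).$$
Then $j^*<0$ and $3a^*-b^*=-1-(3a-b)$, which proves the claim.

If $j\ge0$, the coefficients are
$$(2r-2-a,\ 3R-2-b,\ R-1-c,\ R-1-d,\ r-1-e).$$
Thus $i^*=R-1-i$, $j^*=R-1-j$, $\alpha^*=R-\alpha$ and $L^*=R-L$. Here $\alpha>R$ implies membership in $H'$, and $\alpha<0$ excludes it. So we may assume $0\le\alpha\le R$. After exchanging $n$ and $n^*$ if necessary, we have $\alpha\le d$ and $\alpha^*>d^*$.

With $K=R+\alpha-d$, condition (II) for $n^*$ reads
$$\lambda_{K-1-\alpha}(K,R-L)\le R-3-3e.$$
By Lemma 1(d), this is the negation of (I) for $n$. ∎

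The divisor of $dx$ is $(2g-2)P_\infty$, so $2g-1\notin H$ by Riemann–Roch. Hence $H$ cannot contain both $n$ and $n^*$. By Lemma 2, **it suffices to prove $H'\subseteq H$.**

## 3. Cube roots and a trace map

### 3.1. The functions

In the polynomial ring $\mathcal B=k[X,M_1,M_2,M_3,Y]$, put
$$Q=M_2^2-M_1M_3,\qquad Z=XY,\qquad T=Q-Z,$$
$$x=X^3,\qquad y=X^2M_1+XM_2+M_3,\qquad z=XM_1^2-M_1M_2+Y,$$
$$w_1=M_1^3,\qquad w_2=M_2^3.$$
Then $\mathcal B=k[X,M_1,M_2,y,z]$. It is free over the polynomial ring $S=k[x,y,z,w_1,w_2]$, with basis the 27 monomials in $X,M_1,M_2$ having all exponents at most 2. The ring $S$ contains all cubes, including
$$w_3=M_3^3=y^3-xw_2-x^2w_1,\qquad w_6=Y^3=z^3+w_1w_2-xw_1^2,$$
$$w=T^3=w_2^2-w_1w_3-xw_6.$$
We also put
$$w_4=y^2-xz,\qquad v=yz-xw_1,\qquad w_5=z^2-yw_1,\qquad w_7=v+w_2.$$

Map $S$ to $k(\mathcal R)$ by sending $x,y,z$ to the coordinate functions and
$$w_1\mapsto x^{R+1}-y^R,\qquad w_2\mapsto xy^R-z^R.$$
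We keep the same names for the images, following the notation of [P]. All of them are regular outside $P_\infty$. On the curve,
$$\begin{gathered}w_1^r=x^rx-y,\qquad w_2^r=x^ry-z,\qquad w_3^r=x^rz-w_1,\\ w_6^r=x^rw_4+v-w_2,\qquad w^r=x^rw_7+w_5,\\ w_4^R=x^R(w_2-xw_1)+w_1^2,\qquad w_7^R=x^R(xw_2-w_3)-w_1w_2-w_6.\end{gathered}\tag{5}$$
The first two identities follow from the equations of $\mathcal R$. The others follow from these two by substituting $y^R=x^{R+1}-w_1$ and $z^R=x^{R+2}-xw_1-w_2$.

Write $|f|=-\operatorname{ord}_{P_\infty}f$. The equations of $\mathcal R$ and (5) give
$$\begin{gathered}|x|=q^2,\quad |y|=q^2+qr,\quad |z|=q^2+2qr,\quad |w_1|=q^2+3qr,\\ |w_2|=|v|=|w_1|+q,\qquad |w_3|=|w_1|+2q,\\ |w_4|=|w_2|-qr,\quad |w_7|=|w_4|+r,\quad |w_6|=m-1,\quad |w|=m.\end{gathered}$$
Also $xw_5=yv-zw_4$, so $|w_5|\le|w_2|+qr$.

### 3.2. Monomials

From now on, a *monomial* is a Laurent monomial in the algebraically independent elements $X,M_1,M_2,Y,T$. Every element of $\mathcal B$ is a linear combination of monomials. The *weight* of a monomial is $|\mu|=|\mu^3|/3$.

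Let $\Gamma$ be the group of monomials
$$\mu=X^{3a-b}M_1^{\,b-3c+d}M_2^{\,3c-2d}Y^dT^{3e},\qquad(a,b,c,d,e)\in\mathbb Z^5.\tag{6}$$
The weight of (6) is the right side of (1). The group $\Gamma$ is generated by $X^2M_1$, $XM_2Y$ and the cubes of monomials. The cubes have index 9 in it.

Put
$$p_1=\frac{M_1T}{M_2Y},\qquad p_2=\frac{XY}{M_2^2},\qquad p_3=\frac{M_2}{XM_1}.$$
Their weights are $(1-q)/3$, $r-qr$ and $(q-q^2)/3$, all negative. A product $p_1^{n_1}p_2^{n_2}p_3^{n_3}$ lies in $\Gamma$ exactly when $n_1\equiv n_3\equiv0$.

Let $\mathcal O$ be the local ring of $k[p_1,p_2,p_3]$ at the origin. Direct expansion gives
$$\begin{gathered}T=Zp_1p_3,\qquad Q=Z(1+p_1p_3),\\ \sigma:=M_1M_3/M_2^2=1-p_2(1+p_1p_3),\\ y=X^2M_1(1+p_3+p_3^2\sigma),\qquad w_7=-XM_2Y(1+p_1-p_1p_3-p_3\sigma).\end{gathered}\tag{7}$$

### 3.3. The trace

Let $\mathbb K\supset\mathbb K_0$ be the fraction fields of $\mathcal B\supset S$. Define a $\mathbb K_0$-linear map $\theta:\mathbb K\to\mathbb K_0$ by
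$$\theta(f)=\text{the coefficient of }(XM_1M_2)^2\text{ in }T^2f,$$
taken with respect to the basis in §3.1. Since $T=M_2^2-yM_1-zX-X^2M_1^2$, we have
$$\theta(T^{-2}\mathcal B)\subseteq S,\qquad\theta(1)=1,\qquad\theta(M_1M_2)=0.\tag{8}$$

**Lemma 3.** *We have $\theta\big((p_1p_3)^{-2}\mathcal O\big)\subseteq\mathcal O$ and $\theta(\mathcal O^\times)\subseteq\mathcal O^\times$.*

*Proof.* Choose any total group order on monomials with $p_1,p_2,p_3<1$. Let $\operatorname{in}(f)$ denote the largest monomial of $f$, extended multiplicatively to $\mathbb K^\times$. By (7), $\operatorname{in}(\mathbb K_0^\times)\supseteq\Gamma$. Equality holds because $\mathbb K_0$ has degree 9 over the field of cubes $\mathbb K^3$.

Let $\pi:\mathbb K\to\mathbb K^3$ be the $\mathbb K^3$-linear projection killing the monomials that are not cubes. Then $\operatorname{in}(\pi f)\le\operatorname{in}(f)$, with equality when $\operatorname{in}(f)$ is a cube.

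The Cartier operator on top differential forms is independent of coordinates [BK, §1.3]. Explicitly, let $(t_l)$ and $(t'_l)$ be two $3$-bases, and put $J=\det(\partial t'/\partial t)$. Then the coefficient over $\mathbb K^3$ of $\prod t_l^2$ in an element $f$ equals the coefficient of $\prod t_l'^2$ in $J^2f$.

Apply this to $T^2f$ and the bases $(X,M_1,M_2,y,z)$ and $(X,M_1,M_2,Y,T)$, for which $J=M_1$. It shows that the coefficient of $(yz)^2$ in $\theta(f)$ is $\pi(\omega f)$, where $\omega=(XM_2Y)^{-2}\in\Gamma$. Since $\theta(sf)=\theta(s\theta(f))$ for $s\in\mathbb K_0$, we obtain
$$\pi(\omega sf)=\pi(\omega s\,\theta(f))\qquad(s\in\mathbb K_0).$$
If $\theta(f)\ne0$, choose $s$ with $\operatorname{in}(\omega s\theta(f))=1$. This gives
$$\operatorname{in}\theta(f)\le\operatorname{in}(f).\tag{9}$$
If $\operatorname{in}(f)=1$, choosing $s$ with $\operatorname{in}(\omega s)=1$ shows that $\theta(f)\neq0$ and that equality holds in (9).

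After clearing denominators by cubes of units of $\mathcal O$, we may assume $f\in(p_1p_3)^{-2}k[p_1,p_2,p_3]$. Then $\theta(f)$ is a Laurent polynomial in $X,M_1,p_1,p_2,p_3$, which form a basis of the group of monomials.

Apply (9) to lexicographic orders that first compare the exponent of $X$, or of $M_1$, in either direction. This shows that $\theta(f)$ involves only the $p_l$. Next use an order that first prefers a smaller exponent of $p_l$. The least exponent of $p_l$ in $\theta(f)$ is then at least that in $f$, and it is attained by a monomial in $\Gamma$. For $l=1,3$, it is a multiple of 3 that is at least $-2$. Hence $\theta(f)\in k[p_1,p_2,p_3]$.

If $f$ is a unit of $\mathcal O$, equality in (9) shows that $\theta(f)$ has nonzero constant term. ∎

Put $\mathcal A=\mathcal B\otimes_Sk(\mathcal R)$. The map $\theta$ induces a $k(\mathcal R)$-linear map $\Theta:\mathcal A\to k(\mathcal R)$. An element of $\mathcal B$ whose cube is nonzero on the curve is invertible in $\mathcal A$. So monomials and elements of $\mathcal O$ have images in $\mathcal A$, on which $\Theta$ is compatible with $\theta$. The relations (5) hold in $\mathcal A$, and all estimates below take place there.

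For an integer $\delta$, let $\mathcal F_\delta\subset\mathcal A$ consist of the finite sums of products $s\varphi$ with $s\in k(\mathcal R)$, $|s|\le\delta$ and $\varphi\in\mathcal O$. Then $\mathcal F_\delta\mathcal F_{\delta'}\subseteq\mathcal F_{\delta+\delta'}$. By (7), each $\mu\in\Gamma$ equals $s\varphi$ with $|s|=|\mu|$ and $\varphi\in\mathcal O^\times$. In particular,
$$p_2^{\pm1}\in\mathcal F_{\pm(r-qr)},\qquad (M_1/X)^{\pm1}\in\mathcal F_{\pm qr},\qquad (Z/T)^{3e}\in\mathcal F_{e(q^2-1)}.$$

Call the elements of $(p_1p_3)^{-2}\mathcal F_{-1}$ *negligible*. They include those of $\mathcal F_{-1}$ and of $p_3^{-2}\mathcal F_{-1}$. Write $f\approx\mu$ if $f/\mu$ is the sum of a unit of $\mathcal O$ and a negligible element.

Each $p_l^3$ vanishes at $P_\infty$. Taking cubes, we see that elements of $\mathcal O\cap\mathbb K_0$ are regular at $P_\infty$, and that the units among them do not vanish there. Lemma 3 therefore gives
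$$\mu\in\Gamma\ \text{ and }\ f\approx\mu\quad\Longrightarrow\quad|\Theta(f)|=|\mu|.\tag{10}$$

## 4. The first syzygy

Fix $0\le i,j<R$ with $i+j$ odd. Let $L,h,t$ be as in Section 2, and put
$$\beta=(R+j-i)/2\ge1,\qquad \nu=M_1^\beta M_2^i.$$
Note that $\beta\equiv i-j$. Choose a witness $P_1$ for $\lambda_t(R-\beta,h)\le L$, and set
$$\Phi_1=M_1^\beta M_2^{\,i-2t}P_1(M_1M_3,M_2^2).$$
This is a polynomial in $M_1,M_2,M_3$ satisfying
$$\Phi_1/\nu\in k[\sigma]\cap\mathcal O^\times,\qquad Q^L\Phi_1\in(M_1^R,M_2^R).\tag{11}$$
The rest of this section uses only these properties and $L<R$.

Distribute the terms of $Q^L\Phi_1$, as a polynomial in $M_1,M_2,M_3$, to write
$$Q^L\Phi_1=M_1^R\Psi_1+M_2^R\Psi_2,$$
with both summands in $\nu M_2^{2L}k[\sigma]$. Define
$$\Phi_2=Q^{-L}(M_2^R\Psi_1+M_3^R\Psi_2),\qquad \Delta=Q^{R-L}\Psi_2/M_2^R,\qquad\kappa=(w_2/w_1)^r.$$
Then $M_1^R\Phi_2=M_2^R\Phi_1-Q^{R-L}\Psi_2$. Since $M_1$ and $Q$ are coprime, $\Phi_2\in\mathcal B$. Moreover $|\kappa|=qr$, and
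$$\Phi_2=\kappa(\Phi_1-\Delta),\qquad\Delta\in\nu\,(Q/M_2^2)^{R-L}k[\sigma]\subseteq\nu p_2^{R-L}\mathcal O.\tag{12}$$

Regard $\Phi$, $\Psi$ and $\Omega=Q^{-L}\Psi$ as columns, and put
$$N_1=\begin{pmatrix}x&y\\y&z\end{pmatrix},\qquad N_1'=\begin{pmatrix}z&-y\\-y&x\end{pmatrix},$$
$$N_0=\begin{pmatrix}y&z\\z&w_1\end{pmatrix},\qquad N_2=\begin{pmatrix}v-w_2&-w_5\\w_4&-w_7\end{pmatrix}.$$
By (5), the following identities hold in $\mathcal A$:
$$x^rN_1\Omega=\Phi+N_0\Omega,\qquad Y^R\Omega=-N_1'\Phi+N_2\Omega.\tag{13}$$
The second follows by multiplying the first by $N_1'$ and using the formula for $w_6^r=Y^R$.

We have
$$\Omega_2=\Delta\,w_2^r/(xw_6+w)^r,\qquad \Omega_1=\Phi_1/w_1^r-\kappa\Omega_2.$$
Since $\Delta\in\nu p_2\mathcal O$, it follows that
$$\Omega_1\in\nu\mathcal F_\eta,\qquad\Omega_2\in\nu\mathcal F_{\eta-qr},\qquad\text{where }\eta=-rq^2-qr-q+r.\tag{14}$$
Next,
$$(N_0\Omega)_1=y\Phi_1/w_1^r+(z-\kappa y)\Omega_2,\qquad (N_0\Omega)_2=z\Phi_1/w_1^r+(w_1-\kappa z)\Omega_2.$$
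Here $z-\kappa y=-x^rw_4/w_1^r$ has pole order $2qr+q$, and $w_1-\kappa z=(w_5-x^rv)/w_1^r$ has pole order $3qr+q$. Thus
$$(N_0\Omega)_1\in\nu\mathcal F_{qr-rq^2},\qquad(N_0\Omega)_2\in\nu\mathcal F_{2qr-rq^2}.\tag{15}$$

## 5. Construction of the functions

Let $n\in H'$, and let $\mu$ be the monomial (6) attached to its normal form. We construct $f\in T^{-2}\mathcal B$ with $|\Theta(f)|=n$. By (8), $f_n=\Theta(f)$ is then the required function.

### 5.1. Condition (0), and condition (II) with $\alpha=R+1$

Suppose $n$ has a representation (1), not necessarily normal, with
$$a\ge b/3\ge c/2\ge d/3\ge0,\qquad e\ge0.\tag{16}$$
In the corresponding monomial (6), only the exponent $\beta=b-3c+d$ of $M_1$ can be negative. If it is, replace $M_1^\beta M_2^{3c-2d}$ by $M_2^{2b-3c}M_3^{-\beta}$. This multiplies the monomial by a power of the unit $\sigma$. In either case we obtain an element of $\mathcal B$ to which (10) applies.

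This settles (0). If $j\ge0$ and $\alpha=R+1$, then $j\ge2$ by (2). Replacing $(b,c)$ by $(b-1,c+r)$ preserves $n$ and gives (16).

From now on $j\ge0$ and $0\le\alpha\le R$. In the notation of Section 4,
$$\mu=X^{\alpha-R-2}\,\nu\,Y^dT^{3e}.$$
The witnesses $P$ below are evaluated at $(U,V)=(Z,Q)$, so that $V-U=T$. By (7), a form of degree $l$ in $Z,Q$ lies in $Z^l\mathcal O$, and a witness of degree $l$ lies in $Z^l\mathcal O^\times$.

### 5.2. Condition (I), and condition (II) with $\alpha=d+1$

Under (I), choose a witness $P$ of degree $\alpha$ with $T^{3e+2}P\in(Z^{R+\alpha-d},Q^L)$. Multiplying this homogeneous relation by $T^{-2}Y^{d-\alpha}$ gives
$$E:=Y^{d-\alpha}T^{3e}P=AQ^L+CY^R,$$
where
$$A,C\in T^{-2}\mathcal B,\qquad E\in X^\alpha Y^dT^{3e}\mathcal O^\times,\qquad CY^R\in E\,(Z/T)^{3e+2}\mathcal O.$$

Under (II) with $\alpha=d+1$, all nonzero $\lambda_t(R,L)$ equal $R$, so $d\ge L$. The same properties then hold with $E=X^{\alpha-L}Y^{d-L}T^{3e}Q^L$ and $C=0$.

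Let $\ell$ be the row $(X,M_1)$, and put
$$f=\ell\,(A\Psi-CN_1'\Phi)\in T^{-2}\mathcal B.$$
By (13), $f=E\,\ell\Omega-C\,\ell N_2\Omega$.

For the first term, (13) gives
$$x^rX^2\,\ell\Omega=\Phi_1+(N_0\Omega)_1-x^r(XM_2+M_3)\Omega_2.$$
Furthermore,
$$XM_2+M_3=p_3^{-2}\,\frac{M_2^3}{XM_1^2}\,(1+p_3\sigma)\in p_3^{-2}\mathcal F_{qr+q}.$$
By (14), the last summand above lies in $\nu p_3^{-2}\mathcal F_{r-qr}$. Together with (11) and (15), this gives $E\,\ell\Omega\approx\mu$.

For the second term, (14) and the pole orders in §3.1 give $\ell N_2\Omega\in X\nu\mathcal F_{|w_2|+\eta}$. Hence $C\,\ell N_2\Omega/\mu\in(p_1p_3)^{-2}\mathcal F_\delta$, where
$$\begin{aligned}\delta&=e(q^2-1)-r|w_6|+(r+1)q^2+|w_2|+\eta\\&=e(q^2-1)-(r-1)q^2-q+r\ \le\ 1-q,\end{aligned}$$
because $e\le r-1$. So $f\approx\mu$, and (10) applies.

### 5.3. Condition (II) with $d+2\le\alpha\le R$

Put $K=R+1+d-\alpha$, so that $d<K<R$ and $K\equiv i-j-1$. By Lemma 1(b), there is a witness of degree $d$ with
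$$P=Z^uQ^{u'}P_0(Z^3,Q^3),\qquad T^{3e}P\in(Z^K,Q^L).$$
Here $u+u'\equiv d\equiv i$. Every term of $T^{3e}P$, as a polynomial in $Z,Q$, has exponents congruent to $(u,u')$.

We claim that one of the following situations occurs.

1. Some witness $P$ of degree $d$ satisfies $T^{3e}P\in(Z^{K+1},Q^L)$.
2. We have $i\equiv L\equiv0$ and $\beta\equiv1$.
3. We have $u\equiv K\not\equiv0$.

If $u\not\equiv K$, we are in situation 1. So suppose $u\equiv K\equiv0$. Then $u'\equiv i$ and $j\equiv i-1$, and (4) gives $L\equiv0$ or $L\equiv2i$. If $i\equiv0$, we are in situation 2. Otherwise $u'\ne0$ and $u'\not\equiv L$, so the witness $ZP/Q$ puts us in situation 1. This proves the claim.

In each situation, we will multiply the homogeneous relation for $T^{3e}P$ by a monomial to obtain
$$E=AQ^L+BX^R,\qquad A,B\in\mathcal B,\qquad AQ^L\in E\,(Z/T)^{3e}\mathcal O.$$
We will also choose a row $\ell\in\mathcal B^2$ and put
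$$f=\ell\,(B\Phi+AN_1\Psi)\in\mathcal B.$$
By (13), (15) and $e\le r-1$,
$$x^rf\in E\,\ell\Phi+E\nu\big(\ell_1\mathcal F_{qr-q^2}+\ell_2\mathcal F_{2qr-q^2}\big).\tag{17}$$

**Situation 1.** Take $E=X^{\alpha-d-2}T^{3e}P$ and $\ell=(1,0)$. The required decomposition exists because $X^R$ divides $X^{\alpha-d-2}Z^{K+1}$. Then (17) gives $f\approx\mu$.

**Situation 2.** Since $3\mid L$, we may choose $P_1$ as in Lemma 1(b). Then $\Phi_1=\gamma\Phi_0^3$ for a polynomial $\Phi_0$, where $\gamma$ is one of
$$M_1,\qquad M_1^2M_2M_3,\qquad M_2^2M_3^2.$$
The polynomial $Q^L\Phi_0^3$ is a cube, and the exponents in $\gamma$ are at most 2. So (11) implies $Q^L\Phi_0^3\in(M_1^R,M_2^R)$.

Replace $\gamma$ by $1$, $M_2^3$ or $M_3^3$, respectively. This multiplies $\Phi_1$ by $M_1^{-1}$ times a power of $\sigma$. The new polynomial satisfies (11) with $\nu/M_1$ in place of $\nu$. Use it to define $\Phi$ and $\Psi$ as in Section 4, so that (12) and (17) hold with $\nu/M_1$.

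Take $E=X^{\alpha-d-1}T^{3e}P$ and $\ell=(0,1)$, noting that $X^R$ divides $X^{\alpha-d-1}Z^K$. Then (12) and (17) give $f/\kappa\approx\mu X/M_1$. This monomial lies in $\Gamma$ and has weight $n-qr$. Since $|\kappa|=qr$, we get $|\Theta(f)|=n$.

**Situation 3.** Here $Z$ divides $P$, and $T^{3e}P/Z\in(Z^{K-1},Q^L)$. Since $X^R$ divides $X^{\alpha-d}Z^{K-1}$, we may take
$$E=X^{\alpha-d}T^{3e}P/Z,\qquad\ell=(M_1^2,\ M_2-XM_1).$$
Then
$$x^{-r}E\nu\,Y/X\in\mu\mathcal O^\times,\qquad \ell_1=(Y/X)\,p_2^{-1}p_3^{-2},\qquad\ell_2\in\ell_1\mathcal F_{-qr}.$$
The error term in (17) therefore contributes to $f/\mu$ an element of $p_3^{-2}\mathcal F_{2qr-q^2}$, which is negligible. By (12),
$$\ell\Phi=(\ell_1+\kappa\ell_2)(\Phi_1-\Delta)+\ell_1\Delta.\tag{18}$$
We have
$$x\ell_1+y\ell_2=XQ+M_2M_3=X^2Y(1+p_1p_3+\sigma p_3/p_2).$$
The element $p_3/p_2=p_3^{-2}(p_3^3/p_2)$ is negligible, since $p_3^3/p_2\in\Gamma$ has negative weight. Also $\kappa-y/x=w_4/(xw_1^r)$ lies in $\mathcal F_{-1}$. Hence $\ell_1+\kappa\ell_2\approx Y/X$.

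It remains to handle the last term of (18). By (12),
$$\ell_1\Delta\in(Y/X)\,\nu\,p_3^{-2}p_2^{R-L-1}\mathcal O.$$
If $L\le R-2$, its contribution to $f/\mu$ is negligible, and $f\approx\mu$.

Finally, suppose $L=R-1$. By Lemma 1(d),
$$R-\lambda_{K-1-d}(K,1)=\lambda_d(K,R-1)\le3e<R.$$
This forces $d=K-1$, that is, $\alpha=R$. By (2) and (4), we get $j\equiv1$ and $i\equiv d\equiv0$. Consequently $\beta\equiv2$, $u=1$ and $u'=2$, so $E$ is $Q^2$ times a cube.

Since $\sigma=1-Q/M_2^2$, formula (12) gives
$$\Delta=c_0\,\nu Q/M_2^2+\Delta',\qquad c_0\in k,\quad\Delta'\in\nu p_2^2\mathcal O.$$
The contribution of $\Delta'$ is negligible, as before. The other summand contributes $c_0x^{-r}EM_1^2\nu Q/M_2^2$ to $f$. This is $M_1M_2$ times a cube, so $\Theta$ kills it by (8). The rest of $f$ is $\approx\mu$, and again $|\Theta(f)|=n$.

We have proved $H'\subseteq H$, and with it the Theorem. ∎

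## 6. Proof of the Corollary

**Part 1** follows from the Theorem and $\operatorname{div}(dx)=(2g-2)P_\infty$.

**Part 2.** The case $q=27$ is in [ED], so assume $R\ge27$. Consider a non-gap $n$ not covered by §5.1. It satisfies (I) or (II) with $\alpha\le R$, and
$$n\ge(a+e)q^2,\qquad 3(a+e)=\alpha+d+3e-2+(i+j-R)/2.$$
Lemma 1(a) gives $L\ge(R-i)/2$ and $L\ge(R-j)/2$.

If $\min(\alpha,d)\ge L$, then $\alpha+d\ge R-(i+j)/2$. Otherwise, Lemma 1(a) applied to (I) or (II) gives $3e+2\ge R-\max(\alpha,d)$. In both cases
$$3(a+e)\ge R/2-4>9,$$
so $n>3q^2>m$.

Thus the non-gaps at most $m$ come exactly from the solutions of (16) with $a+e\le1$. There are two solutions with $a=0$ and twelve with $a=1$, and their values are distinct and at most $m$.

**Part 3.** Put $N=q-R+1$. On $\mathcal R$, the function $x^q-x$ has simple zeros and a single pole of order $q^3$, which is prime to $N$. The cover is therefore totally ramified over $P_\infty$. Its ring of functions regular away from that point is free over the corresponding ring of $\mathcal R$, with basis $1,\rho,\dots,\rho^{N-1}$.

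The function $f\rho^l$ has pole order $N|f|+lq^3$, and these orders are distinct modulo $N$ for $0\le l<N$. So the semigroup is $\{Nn+lq^3:n\in H,\ 0\le l<N\}$. Since $q^3\in H$, this equals $NH+q^3\mathbb Z_{\ge0}$. ∎
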